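# A SHORT PROOF OF THE SMALL-GAIN THEOREM FOR COUPLED RETARDED FUNCTIONAL DIFFERENTIAL EQUATIONS AND FUNCTIONAL DIFFERENCE EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Karafyllis, Pepe and Jiang gave small-gain conditions for the Weighted Input-to-Output Stability of a Retarded Functional Differential Equation (RFDE) coupled with a Functional Difference Equation (FDE). They deduced the result from an abstract small-gain theorem. We prove it directly from one inequality, which bounds the tail supremum of the loop signals in terms of its own decrease over a time interval. An interval of length zero gives stability, and the pigeonhole principle gives attractivity. The weight on the initial time is explicit, so the uniform version of the theorem needs no separate argument.

## 1. Introduction

This note concerns the RFDE system $\Sigma_1$ and the FDE system $\Sigma_2$ given by

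$$\dot x_1(t)=f_1(t,d(t),T_{r_1}(t)x_1,u(t),v_1(t)),\qquad Y_1(t)=H_1(t,T_{r_1}(t)x_1) \tag{1.1}$$

$$\begin{aligned}x_2(t)&=f_2(t,d(t),T_{r_2-\tau(t)}(t-\tau(t))x_2,u(t),v_2(t))\\ Y_2(t)&=H_2(t,T_{r_2-\tau(t)}(t-\tau(t))x_2)\end{aligned} \tag{1.2}$$

and the system $\Sigma$ obtained by closing the loop:

$$v_1=Y_2,\qquad v_2=Y_1,\qquad Y(t)=H(t,T_{r_1}(t)x_1,T_{r_2}(t)x_2). \tag{1.3}$$

Here $x_k(t)\in\Re^{n_k}$, $d(t)\in D\subseteq\Re^l$, $u(t)\in U\subseteq\Re^m$, and $Y(t)$ lies in a normed linear space. The signals $Y_1,v_2$ take values in a set $S_1\subseteq\Re^{k_1}$, and $Y_2,v_1$ in a set $S_2\subseteq\Re^{k_2}$. The set $D$ is non-empty, and $U,S_1,S_2$ contain $0$. The initial state at time $t_0\ge0$ is $x_0=(x_{10},x_{20})\in C^0([-r_1,0];\Re^{n_1})\times L^\infty([-r_2,0];\Re^{n_2})$.

System $\Sigma$ is system (3.1) of Karafyllis, Pepe and Jiang [8], and we keep their standing hypotheses and labels.

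**(R1)** $\tau:\Re^+\to(0,r_2]$ is continuous.

**(R2)** The right-hand side of the difference equation in (1.2) is measurable in $t$ whenever $x_2,d,u,v_2$ are measurable and locally bounded.

**(R3), (R4), (R8)** The maps $H_1$, $H_2$ and $H$, respectively, are continuous, are bounded on bounded sets, and vanish at the zero state. Also, $Y_2$ is measurable whenever $x_2$ is measurable and locally bounded.

**(R5)** For some $a_0\in K_\infty$ and $\beta_0\in K^+$, and for $k=1,2$,
$$|f_k(t,d,\zeta,u,v)|\le a_0(\beta_0(t)\|\zeta\|)+a_0(\beta_0(t)|u|)+a_0(\beta_0(t)|v|).$$

**(R6)** For fixed $t$, $f_1$ is continuous in its other arguments. On each bounded set of $(t,\zeta,\tilde\zeta,u,v)$ there is a constant $L\ge0$, independent of $d$, with
$$\big\langle\zeta(0)-\tilde\zeta(0),\,f_1(t,d,\zeta,u,v)-f_1(t,d,\tilde\zeta,u,v)\big\rangle\le L\|\zeta-\tilde\zeta\|^2.$$

**(R7)** $f_1$ is right-continuous in $t$, and is jointly continuous away from a locally finite set of times.

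**Motivation and earlier work:**

Coupled systems of this kind model neutral equations and certain hyperbolic boundary value problems [8]. The main result of [8], its Theorem 3.1, shows that Weighted Input-to-Output Stability (WIOS) passes from $\Sigma_1,\Sigma_2$ to $\Sigma$ under a time-dependent small-gain condition. The derivation there first establishes existence of solutions and robustness of the equilibrium (Theorems 2.1 and 2.3 of [8]). It then invokes the general small-gain theorem of Karafyllis and Jiang [6], which contains the stability argument. The survey [1] also relies on [6] for its small-gain result on input-to-output stability.

These results descend from the theorem of Jiang, Teel and Praly [5]; see [4] for their history. The closest short argument that we know is that of Ingalls and Sontag [3], which treats unweighted estimates that are uniform in the initial time. They substitute one subsystem estimate into the other after halving the time interval. This produces a scalar inequality with a contraction, and they conclude by induction on the iterates of that contraction. The vector theorem of [7] allows dependence on the initial time, but starts from estimates in maximum form with time-independent gains.

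The proof given here uses no small-gain theorem and no result of [8]. It is shorter for three reasons.

* The two subsystem estimates are **added**, and the loop signals cancel (Fact I). No contraction is constructed or iterated.
* The weight on the initial time is **written down in advance**, as the square of a sum of the given weights. This handles the uniform and non-uniform statements together.
* Existence, forward completeness and robustness of the equilibrium are **inherited from the subsystems** in a single application of the method of steps.

Several ingredients are borrowed. Inequality (3.8) is the weak triangle inequality of [5] (see also [3, Remark 3.2]). Choosing restart times recursively from a bound on the state follows [3]. The passage from stability and attractivity to a $KL$ estimate is standard (see [9]), and so is the reduction to bounded inputs (see [10]). The pigeonhole step is the finite convergence principle for monotone sequences [11]. The method of steps is classical and is also used in [8].

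Section 2 deals with well-posedness, and Section 3 states and proves the theorem. Section 4 gives two examples and Section 5 concludes. Two routine verifications are placed in the Appendix.

**Notations**

* $|\cdot|$ is the Euclidean norm and $\Re^+=[0,+\infty)$. The history $T_r(t)x$ is the function $\theta\mapsto x(t+\theta)$ on $[-r,0]$. Histories carry the supremum norm $\|\cdot\|$, and $L^\infty$ denotes bounded measurable functions with this norm. We put $\|x_0\|=\|x_{10}\|+\|x_{20}\|$.
* $K^+$ is the class of positive continuous functions on $\Re^+$. The class $\mathcal N$ consists of the continuous non-decreasing functions $\Re^+\to\Re^+$ that vanish at $0$ (see Remark 3.2). Its strictly increasing members form $K$, and the unbounded members of $K$ form $K_\infty$. A continuous function $\sigma(r,h)$ is of class $KL$ if it is of class $K$ in $r$, and is non-increasing with limit $0$ in $h$.
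* Inputs and disturbances are measurable and locally bounded. In a solution, $x_1$ is locally absolutely continuous from $t_0$ on and satisfies (1.1) almost everywhere. The component $x_2$ is measurable, locally bounded, and satisfies (1.2) at every $t>t_0$.

## 2. Preliminary Results

The first lemma is a standard fact about comparison functions. A proof is included in the Appendix.

**Lemma 2.1:** *(a) A non-decreasing function $m:\Re^+\to\Re^+$ with $m(0^+)=0$ has a majorant of class $K_\infty$.*

*(b) Let $\psi:\Re^+\times\Re^+\to\Re^+$ be non-decreasing in its first argument and non-increasing in its second. If $\psi(0^+,0)=0$ and $\lim_{h\to\infty}\psi(r,h)=0$ for every $r$, then $\psi$ has a majorant of class $KL$.*

The next definition applies to $\Sigma$. It also applies to $\Sigma_k$, with $(u,v_k)$ in place of $u$ and $Y_k$ in place of $Y$. We write $X(t)$ for the norm of the state at time $t$.

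**Definition 2.2:** *A system is **well-posed** if all initial data, inputs and disturbances determine exactly one solution on every interval $[t_0,T]$, and for each $T>0$ there is $\omega_T\in K_\infty$ such that all solutions satisfy*

$$X(t)\le\omega_T\Big(X(t_0)+\sup_{[t_0,t]}|u|\Big),\qquad 0\le t_0\le t\le T. \tag{2.1}$$

*It has the **WIOS** property with gain $\gamma\in\mathcal N$ and weight $\delta\in K^+$ if it is well-posed and, for some $\bar\sigma\in KL$ and $\beta\in K^+$, all solutions satisfy*

$$\|Y(t)\|\le\bar\sigma(\beta(t_0)X(t_0),t-t_0)+\sup_{[t_0,t]}\gamma(\delta|u|),\qquad t\ge t_0. \tag{2.2}$$

*If $\beta\equiv1$ is possible, it has the **uniform** WIOS (UWIOS) property.*

This is the definition of [8], with its prerequisites collected in the word "well-posed". Indeed, global existence and uniqueness give causality, the semigroup property and the Boundedness-Implies-Continuation property. For the remaining two prerequisites, let $m_T(r)$ be the supremum of $X(t)$ over all solutions with $0\le t_0\le t\le T$ and $X(t_0)+\sup|u|\le r$. Robust forward completeness says that every $m_T$ is finite, and robustness of the equilibrium says that $m_T(0^+)=0$ [6, Definitions 2.4 and 2.5]. By Lemma 2.1(a), these two conditions together are equivalent to (2.1), since $u$ can be set to zero outside $[t_0,t]$.

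**Proposition 2.3:** *Under (R1-8), if $\Sigma_1$ and $\Sigma_2$ have the WIOS property, then $\Sigma$ is well-posed.*

**Proof:** Fix $T>0$. Taking $t=t_0$ and zero inputs in (2.2) for the subsystems gives $\alpha\in K_\infty$ such that, for arbitrary histories,

$$|Y_k(t)|\le\alpha(\|T_{r_k}(t)x_k\|),\qquad t\in[0,T],\quad k=1,2. \tag{2.3}$$

Let $I=[s,s']\subseteq[0,T]$ have length at most $\tau_0:=\min_{[0,T]}\tau>0$. Suppose that the state at time $s$ is given, and put $q=X(s)+\sup_I|u|$.

For $t\in I$ we have $t-\tau(t)\le s$. Hence $Y_2$ is already determined on $I$, and may be computed with $x_2$ set to zero outside $[s-r_2,s]$. It is measurable by (R4) and bounded by $\alpha(q)$. So on $I$ the component $x_1$ must be the solution of $\Sigma_1$ with $v_1=Y_2$. This determines $Y_1$, which is continuous by (R3). In turn, $x_2$ must be the solution of $\Sigma_2$ with $v_2=Y_1$. The pair so constructed solves $\Sigma$ on $I$, and no other pair does.

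Apply successively (2.1) for $\Sigma_1$, (2.3) for $k=1$, and (2.1) for $\Sigma_2$. This gives $X(t)\le\kappa(q)$ on $I$, where $\kappa\in K_\infty$ depends only on $T$. Every interval $[t_0,t]\subseteq[0,T]$ splits into at most $n=\lceil T/\tau_0\rceil$ intervals such as $I$. Existence and uniqueness follow, and (2.1) holds with $\omega_T$ the $n$-fold composition of $q\mapsto q+\kappa(q)$. ◁

## 3. Stability Results

The following is Theorem 3.1 of [8], with the explicit weight (3.5) added to its conclusion.

**Theorem 3.1:** *Let (R1-8) hold, together with the following hypotheses.*

**(H1), (H2)** *For $k=1$ and $k=2$ respectively, $\Sigma_k$ has the WIOS property, and there are $\sigma_k\in KL$, $\beta_k,\mu_k,c_k,\delta_k,\delta_k^u,q_k^u\in K^+$ and $\gamma_k,\gamma_k^u,a_k,p_k,p_k^u\in\mathcal N$ such that every solution of $\Sigma_k$ satisfies, for $t\ge t_0$,*

$$|Y_k(t)|\le\sigma_k(\beta_k(t_0)\|x_{k0}\|,t-t_0)+\sup_{[t_0,t]}\gamma_k(\delta_k|v_k|)+\sup_{[t_0,t]}\gamma_k^u(\delta_k^u|u|) \tag{3.1}$$

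$$\beta_k(t)\|T_{r_k}(t)x_k\|\le\max\Big\{\mu_k(t-t_0),\,c_k(t_0),\,a_k(\|x_{k0}\|),\,\sup_{[t_0,t]}p_k(|v_k|),\,\sup_{[t_0,t]}p_k^u(q_k^u|u|)\Big\} \tag{3.2}$$

**(H3)** *There are $\rho\in K_\infty$, $a\in\mathcal N$, $M>0$ and a choice $(i,j)\in\{(1,2),(2,1)\}$ such that, for all $t,s\ge0$ and all states at time $t$,*

$$\delta_i(t)\le M \tag{3.3a}$$

$$g_i\big(\delta_i(t)\,g_j(\Delta_j(t)s)\big)\le s \tag{3.3b}$$

$$\|Y(t)\|\le a\big(|Y_i(t)|+\gamma_i(\delta_i(t)|Y_j(t)|)\big) \tag{3.3c}$$

*where $g_k:=\gamma_k+\rho\circ\gamma_k$ and $\Delta_k(t):=\max_{[0,t]}\delta_k$.*

*Then $\Sigma$ has the WIOS property with some gain $\gamma\in\mathcal N$ and with weight*

$$\delta:=\max\{\delta_1^u,\delta_2^u,q_1^u,q_2^u\}. \tag{3.4}$$

*In (2.2) one may take*

$$\beta=b^2,\qquad b:=1+\beta_1+\beta_2+c_1+c_2+\Delta_1+\Delta_2. \tag{3.5}$$

*If $\beta_1,\beta_2,c_1,c_2,\delta_1,\delta_2$ are bounded, then $\Sigma$ has the UWIOS property with the same $\gamma$ and $\delta$.*

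**Remark 3.2:** Continuity is part of the definition of $\mathcal N$ in [6], from which [8] derives the theorem, but it is omitted from the list of notations in [8]. The proof below remains valid for that larger class, provided that the two functions $a,\gamma_i$ in (3.3c) are continuous at $0$. Example 4.2 shows that the statement is false if this is dropped for either of them.

**Proof of Theorem 3.1:** By Proposition 2.3, only (2.2) has to be proved. The argument treats the two subsystems symmetrically, so we may assume $(i,j)=(1,2)$. Define

$$\sigma:=\sigma_1+\sigma_2,\qquad \varphi:=\gamma_1^u+\gamma_2^u+p_1^u+p_2^u,$$

$$E(\xi):=g_1\big(2M\xi+M\rho^{-1}(2\xi)\big),\qquad \Gamma(\xi):=3\xi+2\rho^{-1}\big(4\xi+E(\xi)\big). \tag{3.6}$$

By Lemma 2.1(a), choose $\Phi\in K_\infty$ with $\Phi\ge a\circ\Gamma$. The gain will be $\gamma:=\Phi\circ\varphi\in\mathcal N$.

Given a solution of $\Sigma$ and a time $t\ge t_0$, put, for $s\in[t_0,t]$,

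$$w:=\sup_{[t_0,t]}\varphi(\delta|u|),\qquad \ell(s):=\max_{k=1,2}\beta_k(s)\|T_{r_k}(s)x_k\|,$$

$$P(s):=\sup_{[s,t]}|Y_1|,\qquad Q(s):=\sup_{[s,t]}\gamma_1(\delta_1|Y_2|),\qquad V:=P+Q.$$

These quantities are finite, and $P,Q$ are non-increasing. On subintervals of $[t_0,t]$, each term of (3.1) and (3.2) that contains $u$ is at most $w$.

**Fact I:** *Let $t_0\le s\le s'\le t$. Then*

$$V(s')\le\Gamma(\xi)\quad\text{and}\quad\|Y(t)\|\le\Phi(\xi),\qquad\text{where }\ \xi:=\max\{V(s)-V(s'),\ \sigma(\ell(s),s'-s),\ w\}. \tag{3.7}$$

*Proof of Fact I.* For $y,z\ge0$, the cases $z\le\rho(y)$ and $z>\rho(y)$ show that

$$y+z\le\max\{y+\rho(y),\ z+\rho^{-1}(z)\}. \tag{3.8}$$

Let $\theta\in[s',t]$. Estimate (3.1) with initial time $s$, together with (3.8), gives

$$|Y_1(\theta)|\le Q(s)+2\xi, \tag{3.9}$$

$$|Y_2(\theta)|\le\gamma_2(\Delta_2(\theta)P(s))+2\xi\le\max\big\{g_2(\Delta_2(\theta)P(s)),\ 2\xi+\rho^{-1}(2\xi)\big\}.$$

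Multiply the last line by $\delta_1(\theta)$ and apply $g_1$. By (3.3a) and (3.3b),

$$g_1(\delta_1(\theta)|Y_2(\theta)|)\le P(s)+E(\xi). \tag{3.10}$$

Each of $P,Q$ decreases by at most $\xi$ between $s$ and $s'$, because their sum does. Taking suprema over $\theta$ in (3.9) and (3.10) therefore gives

$$P(s')\le Q(s')+3\xi,\qquad Q(s')+\rho(Q(s'))\le P(s')+\xi+E(\xi).$$

Adding these inequalities leaves $\rho(Q(s'))\le4\xi+E(\xi)$. Hence $V(s')\le2Q(s')+3\xi\le\Gamma(\xi)$. Finally, (3.3c) gives $\|Y(t)\|\le a(V(s'))\le\Phi(\xi)$. This proves Fact I.

In particular, the choice $s=s'=t_0$ yields

$$V(t_0)\le\Gamma(\xi_0)\quad\text{and}\quad\|Y(t)\|\le\Phi(\xi_0),\qquad\text{where }\ \xi_0:=\max\{\sigma(\ell(t_0),0),\,w\}. \tag{3.11}$$

**Fact II:** *For all $r,\varepsilon>0$ there is $h^*\ge0$ such that*

$$b(t_0)^2\|x_0\|\le r\ \text{ and }\ t\ge t_0+h^*\quad\Longrightarrow\quad\|Y(t)\|\le\Phi(\max\{\varepsilon,w\}).$$

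*Proof of Fact II.* The assumption on $x_0$ implies $\|x_0\|\le r$ and $\ell(t_0)\le r/b(t_0)\le r$. Put $R:=\sigma(r,0)$, and choose $C\ge b(0)$ with $\sigma(r/C,0)\le\varepsilon$. If $b(t_0)>C$ or $w>R$, then $\xi_0\le\max\{\varepsilon,w\}$, and (3.11) gives the conclusion for any $h^*$. So assume that

$$b(t_0)\le C,\qquad w\le R.$$

Then $V(t_0)\le\Gamma(R)$ by (3.11).

For each $h\ge0$, the number $\Delta^*(h):=\sup\{\Delta_2(\theta+h):b(\theta)\le C\}$ is finite. Indeed, either $\Delta_2$ is bounded, or it tends to infinity and the set $\{b\le C\}$ is bounded.

Let $t_0+h\le t$. On $[t_0,t_0+h]$ we have $|Y_1|\le\Gamma(R)$, and hence $|Y_2|\le2R+\gamma_2(\Delta^*(h)\Gamma(R))$ by (3.1). Thus (3.2) gives $\ell(t_0+h)\le\Lambda(h)$, where

$$\Lambda(h):=\max\Big\{\mu_1(h),\mu_2(h),C,a_1(r),a_2(r),R,\ p_1\big(2R+\gamma_2(\Delta^*(h)\Gamma(R))\big),\ p_2(\Gamma(R))\Big\}.$$

Choose an integer $n\ge\Gamma(R)/\varepsilon$. Then choose $0=h_0<h_1<\dots<h_n$ successively, so that

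$$\sigma(\Lambda(h_\nu),h_{\nu+1}-h_\nu)\le\varepsilon,\qquad \nu=0,\dots,n-1.$$

The number $h^*:=h_n$ depends only on $r$ and $\varepsilon$. If $t\ge t_0+h^*$, then the $n$ differences $V(t_0+h_\nu)-V(t_0+h_{\nu+1})$ have sum at most $V(t_0)\le\Gamma(R)\le n\varepsilon$. So one of them is at most $\varepsilon$. For that index $\nu$, apply Fact I with $s=t_0+h_\nu$ and $s'=t_0+h_{\nu+1}$. Then $\xi\le\max\{\varepsilon,w\}$, which proves Fact II.

To finish, define

$$\psi(r,h):=\sup\ \max\{0,\ \|Y(t)\|-\Phi(w)\},$$

where the supremum runs over all solutions and times with $b(t_0)^2\|x_0\|\le r$ and $t\ge t_0+h$. This function is non-decreasing in $r$ and non-increasing in $h$. It is at most $\Phi(\sigma(r,0))$ by (3.11), and it tends to $0$ as $h\to\infty$ by Fact II. Lemma 2.1(b) provides a majorant $\bar\sigma\in KL$, so that

$$\|Y(t)\|\le\bar\sigma\big(b(t_0)^2\|x_0\|,t-t_0\big)+\Phi(w).$$

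Since $\Phi$ is continuous and increasing, $\Phi(w)=\sup_{[t_0,t]}\gamma(\delta|u|)$. This is (2.2) with $\beta=b^2\in K^+$.

If $\beta_k,c_k,\delta_k$ are bounded for $k=1,2$, then $B:=\sup b^2$ is finite. In that case (2.2) holds with $\beta\equiv1$ and the $KL$ function $(r,h)\mapsto\bar\sigma(Br,h)$. ◁

## 4. Illustrating Examples

The first example evaluates the gain produced by the proof when the loop gains are linear.

**Example 4.1:** Suppose that (H1) and (H2) hold with $\gamma_k(s)=K_ks$. Suppose also that (3.3a) and (3.3c) hold with $(i,j)=(1,2)$ and $a(s)=As$, $A>0$, and that

$$\lambda:=K_1K_2\sup_{t\ge0}\delta_1(t)\Delta_2(t)<1.$$

This is the condition in [8, Remark 3.2(b)]. Choose $\eta>0$ with $(1+\eta)^2\lambda\le1$. Then (3.3b) holds with $\rho(s)=\eta s$, and the function $\Gamma$ in (3.6) is linear. Taking $\Phi=a\circ\Gamma$ gives

$$\gamma=A\Big(3+\frac8\eta+4MK_1\frac{(1+\eta)^2}{\eta^2}\Big)\big(\gamma_1^u+\gamma_2^u+p_1^u+p_2^u\big).$$

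In particular, $\Sigma$ has a linear gain whenever $\gamma_k^u$ and $p_k^u$ are linear. ◁

The second example justifies the last sentence of Remark 3.2.

**Example 4.2:** Let $n_1=n_2=1$, $r_1=r_2=1$, $\tau\equiv1$, $U=D=\{0\}$, and

$$\dot x_1(t)=0,\qquad x_2(t)=x_2(t-1),$$

$$Y_1(t)=e^{-t}x_1(t),\qquad Y_2(t)=e^{-t}x_2(t-1),\qquad Y(t)=\min\{1,|x_2(t-1)|\}.$$

Hypotheses (R1-8) hold. So do (H1) and (H2), with $\sigma_k(r,h)=re^{-h}$, $a_k(s)=s$, all functions of class $K^+$ equal to $1$, and arbitrary gains. Take $\gamma_2=0$ and $M=1$, so that (3.3a) and (3.3b) hold for $(i,j)=(1,2)$.

Let $\chi(0)=0$ and $\chi(s)=1$ for $s>0$. This function is non-decreasing but discontinuous at $0$. Inequality (3.3c) holds both for $(a,\gamma_1)=(\chi,\mathrm{id})$ and for $(a,\gamma_1)=(\mathrm{id},\chi)$. However, a solution with $x_2\equiv1$ has $Y\equiv1$, so (2.2) fails. ◁

## 5. Conclusions

The small-gain theorem of [8] has been proved, in its uniform and non-uniform forms, from inequality (3.7) and the pigeonhole principle. The proof also gives formula (3.5) for the weight on the initial time. The differential-difference structure is used only for well-posedness. The argument of Section 3 therefore applies to any well-posed interconnection that has the semigroup property and locally bounded loop signals, and that satisfies (3.1)-(3.3).

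## Appendix

**Proof of Lemma 2.1:** For (b), extend $\psi$ by $\psi(r,h)=\psi(r,0)$ for $h<0$. Put $\bar\psi(0,h)=0$ and

$$\bar\psi(r,h)=re^{-h}+\frac1r\int_r^{2r}\Big(\int_{h-1}^h\psi(\lambda,\eta)\,d\eta\Big)d\lambda,\qquad r>0.$$

The averaged term has the monotonicity properties of $\psi$, and lies between $\psi(r,h)$ and $\psi(2r,h-1)$. It is continuous for $r>0$, because the inner integral is monotone in $\lambda$ and Lipschitz in $h$ with constant $\psi(\lambda,0)$. The upper bound gives continuity at $r=0$ and the limit $0$ as $h\to\infty$. The term $re^{-h}$ makes $\bar\psi$ strictly increasing in $r$. Thus $\psi\le\bar\psi\in KL$.

For (a), apply the same formula to $\psi(r,h)=m(r)$ and take $\bar\psi(\cdot,0)$. ◁

**Well-posedness of the subsystems:** This property is assumed in (H1) and (H2), as part of the definition of WIOS. We check that it also follows from (R1-7) and (3.2). Theorem 3.1 therefore remains valid if (H1) and (H2) are read as the displayed estimates alone. Fix $T$, let $B_0=\max_{[0,T]}\beta_0$, and write $X_k(t)=\|T_{r_k}(t)x_k\|$.

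For $\Sigma_2$, take an interval $[s,s']\subseteq[0,T]$ of length at most $\min_{[0,T]}\tau$. On $(s,s']$, equation (1.2) expresses $x_2$ explicitly through known data, and the result is measurable by (R2). By (R5), $X_2(t)\le q+3a_0(B_0q)$ on this interval, where $q=X_2(s)+\sup_{[s,s']}|(u,v_2)|$. Finitely many such steps give existence, uniqueness and (2.1).

For $\Sigma_1$ with given inputs, (R5-7) show that the right-hand side is measurable in $t$, continuous in the history, and bounded on bounded sets. Under these conditions the Carathéodory existence theorem [2, Section 2.6] provides a local solution for each initial condition. It is unique by (R6) and Gronwall's lemma. A solution that stays bounded on a bounded interval has bounded derivative there, and so can be continued. Hence (3.2) gives global existence and shows that $m_T$ is finite.

It remains to show that $m_T(0^+)=0$. Let $q=\|x_{10}\|+\sup|(u,v_1)|\le1$. Take $L$ from (R6) for times in $[0,T]$, histories of norm at most $m_T(1)$, and inputs of norm at most $1$. By (R6) with $\tilde\zeta=0$, and by (R5),

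$$\frac{d}{dt}|x_1|^2\le2LX_1^2+4|x_1|\,a_0(B_0q)\le(2L+1)X_1^2+4a_0(B_0q)^2\quad\text{a.e. on }[t_0,T].$$

Integration and Gronwall's lemma give $X_1(t)^2\le\big(q^2+4Ta_0(B_0q)^2\big)e^{(2L+1)T}$. So $m_T(0^+)=0$, and (2.1) follows from Lemma 2.1(a). ◁
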